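\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\X{{\mathcal X}}
\def\TSG{{\mathrm{TSG}}}
\def\Aut{{\mathrm{Aut}}}
\def\Mod{{\mathrm{Mod}}}
\def\lk{{\mathrm{lk}}}

\newtheorem*{planarthm}{Planar Theorem}
\newtheorem*{nullthm}{Null Space Theorem}
\newtheorem*{symthm}{Rigid Symmetry Theorem}
\newtheorem*{flatthm}{Flat Embedding Theorem}
\newtheorem*{signprop}{Sign Property}
\newtheorem*{sweeplem}{Sweeping Lemma}
\newtheorem*{spherelem}{Sphere Lemma}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\title[Null space embeddings are flat]{Null space embeddings of linklessly embeddable graphs are flat}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that if a 4-connected graph is linklessly embeddable, then the null space of any corank 4 matrix of Colin de Verdi\`ere type embeds it in $S^3$ with geodesic edges, and that this embedding is flat. This answers a question of Lov\'asz and Schrijver. Every automorphism which preserves the matrix is induced by an isometry of $S^3$.
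\end{abstract}

\maketitle

\section{Introduction}

A molecule can be modeled as a rigid frame with straight bonds, or as a flexible graph which matters only up to isotopy. In the flexible model, symmetry is measured by Simon's {\it topological symmetry group} \cite{Si}. For a graph $\Gamma$ embedded in $S^3$, this is the group $\TSG(\Gamma)$ of automorphisms induced by homeomorphisms of $(S^3,\Gamma)$. The orientation preserving homeomorphisms give a subgroup $\TSG_+(\Gamma)$.

Much of what is known about these groups comes from passing between the two models. Flapan, Mellor, and Naimi \cite{FMN} found the complete graphs for which $\TSG_+$ can be $A_4$, $S_4$, or $A_5$ in this way. In one direction they re-embed the graph so that the group acts by isometries, following \cite{FNPT}. In the other they place the vertices on orbits of a subgroup of $\mathrm{SO}(4)$ and then route the edges. In general the re-embedding changes the isotopy class, and the edges are curved. However, one of their examples is entirely rigid, and is dictated by the graph itself. This is $K_5$ as the skeleton of the regular 4-simplex, whose coordinates form a basis for the null space of the $5\times 5$ matrix with every entry $-1$. Our subject is how far this example extends.

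Let $G$ be a connected simple graph with vertex set $V$. A {\it $G$-matrix} is a real symmetric $V\times V$ matrix $M$ with exactly one negative eigenvalue (counted with multiplicity), such that $M_{vw}<0$ if $v$ and $w$ are adjacent, and $M_{vw}=0$ if they are distinct and not adjacent. These matrices were introduced by Colin de Verdi\`ere \cite{CdV}; we do not impose his transversality condition. If $M$ has corank $d$, a basis of its null space defines a map $u:V\to\R^d$, which we extend linearly over the edges. When $u$ has no zeros, we obtain the {\it null space map} $u/|u|:G\to S^{d-1}$.

\begin{planarthm}\cite{LS2}
If $G$ is a 3-connected planar graph and $M$ is a $G$-matrix of corank 3, then the null space map is an embedding of $G$ in $S^2$.
\end{planarthm}

The spatial counterparts of planar graphs are the {\it linklessly embeddable} graphs, those with an embedding in $S^3$ in which any two disjoint cycles have linking number zero. Robertson, Seymour, and Thomas \cite{RST} proved that such a graph has a {\it flat} embedding, one in which every cycle bounds a disk whose interior misses the graph. In particular, a flat embedding contains no non-trivial knot or link. Lov\'asz and Schrijver \cite{LS1} characterized these graphs by Colin de Verdi\`ere's invariant. By their theorem and that of Schrijver and Sevenster \cite{SS}, a 4-connected graph $G$ is linklessly embeddable if and only if every $G$-matrix has corank at most 4. Corank 4 is attained when $G$ is also non-planar \cite{CdV}.

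This characterization does not say what the null space looks like. Lov\'asz and Schrijver \cite{LS3} asked whether, in corank 4, it gives a linkless embedding. We show that it does, and that the embedding is in fact flat.

\begin{nullthm}
Let $G$ be a 4-connected linklessly embeddable graph, and let $M$ be a $G$-matrix of corank 4. Then $u$ has no zeros, and the null space map is a flat embedding of $G$ in $S^3$.
\end{nullthm}

\begin{symthm}
Let $\Phi$ be a flat embedding of a 4-connected non-planar graph $G$. Then $\Phi$ is isotopic to an embedding $\Gamma$ whose edges are shortest geodesics. If $H\leq\Aut(G)$ preserves some $G$-matrix $M$ of corank 4, then $\Gamma$ can be chosen so that $H$ is induced by an isomorphic subgroup of $\mathrm{O}(4)$. In this case, $H\cap\TSG_+(\Phi)$ consists of the elements of $H$ which have determinant 1 on $\ker M$.
\end{symthm}

No genericity is assumed of $M$, so many vertices may lie on one great sphere. On the other hand, 3-connectivity is not enough. Join two new vertices to one triangle of $K_5$, and add to the quadratic form of $K_5$ small multiples of the squared differences between the value at each new vertex and the mean on the triangle. The new graph is 3-connected and linklessly embeddable, and the two new vertices have the same image.

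The closest earlier result in dimension three that we know of is Alexa's version of Tutte's barycentric embedding theorem \cite{Al}, which concerns tetrahedral meshes of a ball. A related problem of Sachs asks for some linkless embedding with straight edges in $\R^3$; see Stanfield \cite{Stan}, and Naimi \cite{Na} for a gap in that argument. We neither use nor prove that statement.

The proof has three parts. In Section 2 we show that the null space map is injective and has the linking numbers of a flat embedding $\Phi$. In Sections 3 and 4 we find a counterpart in $\Phi$ for every great sphere, and use these spheres to identify neighborhoods of the two embedded graphs. In Section 5 we use the lower central series to extend this identification to $S^3$. The Rigid Symmetry Theorem is deduced in Section 6.

\section{Injectivity of the null space map}

We first collect the facts about spatial graphs that we need. All embeddings are tame, isotopies are ambient and respect the labeling of the graph, and minors may have loops and multiple edges.

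\begin{flatthm}\cite{RST}
\begin{enumerate}
\item Every linklessly embeddable graph has a flat embedding. It has no $K_{4,4}$ minor.
\item An embedded graph $\Lambda$ is flat if and only if the complement of each of its subgraphs has free fundamental group. If $e$ is an edge which is not a loop, then $\Lambda$ is flat if and only if $\Lambda-e$ and $\Lambda/e$ are flat.
\item Each of $K_5$ and $K_{3,3}$ has exactly two flat embeddings up to isotopy. Two flat embeddings of a graph are isotopic if their restrictions to each subdivision of $K_5$ or $K_{3,3}$ are isotopic.
\item Any two flat embeddings of a 4-connected graph are isotopic up to reflection.
\end{enumerate}
\end{flatthm}

In this section, homology has rational coefficients. An element of $H_1(G)\otimes H_1(G)$ has a coefficient on each ordered pair of oriented edges. It is a {\it 2-cycle} if this coefficient is zero whenever the two edges meet. Let $\Lambda$ be an embedding of $G$, and take a slightly displaced copy of $\Lambda$ which is disjoint from $\Lambda$. For a 2-cycle $\zeta=\sum z_i\otimes z_i'$, put
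$$W_\Lambda(\zeta)=\sum\lk(z_i,z_i'),$$
with $z_i$ taken in $\Lambda$ and $z_i'$ in the copy. This is the {\it Wu invariant} of $\Lambda$; see \cite{Ta}, and see \cite{H2} for its use with linkless embeddings. A crossing change alters the sum by the coefficient of the pair of edges involved. Hence $W_\Lambda$ is independent of the displacement, and is unchanged by a homotopy in which disjoint edges remain disjoint. A 2-cycle of a minor is a 2-cycle of $G$, and has the same Wu invariant in both graphs.

Reflection changes the sign of $W_\Lambda$. Also, a subdivision of $K_5$ or $K_{3,3}$ carries a 2-cycle on which every Wu invariant is odd. Thus part (3) above has the following consequence.

\begin{signprop}
Two flat embeddings of a graph are isotopic if the Wu invariant of one is a positive multiple of that of the other.
\end{signprop}

From here through Section 5, $G$, $M$, and $u$ are as in the Null Space Theorem. By \cite{H1}, $G$ is not planar. For a unit vector $f\in\R^4$ we write $f(p)=f\cdot u(p)$, so that $f$ is a null vector of $M$. Let $P_f$, $N_f$, $Z_f$, $G_f^+$, and $G_f^-$ be the subgraphs induced on the vertices where $f>0$, $f<0$, $f=0$, $f\geq0$, and $f\leq0$, respectively. The next lemma is a standard consequence of the Perron--Frobenius Theorem (compare \cite{HLS}). It is our only further use of $M$ in proving the Null Space Theorem.

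\begin{lemma}\label{signs}
The graphs $P_f$ and $N_f$ are non-empty, and a vertex of $Z_f$ has a neighbor in one of them if and only if it has a neighbor in the other. Furthermore, either $P_f$ and $N_f$ are both connected, or all of the following hold.
\begin{enumerate}
\item $Z_f$ has at least four vertices.
\item $G-Z_f$ has exactly three components. Each is a component of $P_f$ or $N_f$, and is adjacent to every vertex of $Z_f$.
\item There is a 2-dimensional space of null vectors which vanish on $Z_f$ and are proportional to $f$ on each of these components.
\end{enumerate}
\end{lemma}

\begin{proof}
The negative eigenvalue of $M$ has a positive eigenvector $\pi$. The matrix $M$ is positive semidefinite on $\pi^\perp$, and $f\in\pi^\perp$. This and the equation $Mf=0$ give the first sentence.

For a subgraph $K$, let $f_K$ agree with $f$ on $K$ and vanish elsewhere. Suppose that $K$ and $K'$ are distinct components of $P_f$, say. Then
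$$f_K^TMf_K=-f_K^TMf_{N_f}\leq0,$$
and likewise for $K'$. Choose $c>0$ so that $y=f_K-cf_{K'}$ lies in $\pi^\perp$. Since $y^TMy\geq0$, both inequalities are equalities. Hence no edge joins $P_f$ to $N_f$, and $f_K^TMf_K=0$ for every component $K$ of $G-Z_f$. Therefore every combination of these vectors $f_K$ which lies in $\pi^\perp$ is a null vector. Applying the first sentence to combinations of two of them, we see that all of the components have the same set $T$ of neighbors. By 4-connectivity, $|T|\geq4$. A fourth component of $G-T$ would have four neighbors in $T$, and would give a $K_{4,4}$ minor. So $G-T$ has three components, and $T$ is the vertex set of $Z_f$.
\end{proof}

In the second case we say that $f$ is {\it exceptional}. In both cases $G_f^+$ and $G_f^-$ are connected.

Let $A$ and $B$ be non-empty connected induced subgraphs of a simple graph, and let $D(A,B)=\{(p,q)\in A\times B:p\neq q\}$. Then $H_2(D(A,B))$ is the space of 2-cycles in $H_1(A)\otimes H_1(B)$. We call the pair $(A,B)$ {\it good} if $D(A,B)$ is connected, its inclusion in $A\times B$ is an isomorphism on $H_1$, and $H_2(D(A,B))$ is spanned by products of disjoint cycles. For example, the pair is good if $A$ and $B$ are disjoint.

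The idea of letting $f$ range over a sphere of null vectors comes from \cite{LS1}. We will use it three times, in the following form.

\begin{sweeplem}
Let $A$ and $B$ be as above, and let $u:A\cup B\to\R^4$ be any map which is linear on edges. For $f\in S^3$, let $A_f\subseteq A$ be induced on the vertices where $f\cdot u\geq0$, and let $B_f\subseteq B$ be induced on the vertices where $f\cdot u\leq0$. Suppose that every pair $(A_f,B_f)$ is good. Then $D=D(A,B)$ is connected, and its inclusion in $A\times B$ is an isomorphism on $H_1$.

Suppose also that a non-zero class $\alpha\in H^2(D)$ vanishes on every $D(A_f,B_f)$. Then $u$ has no zeros, and $\hat u=u/|u|$ satisfies $\hat u(p)\neq\hat u(q)$ for every $(p,q)\in D$. If $A=B$, then $\alpha$ is a multiple of the Wu invariant of the embedding $\hat u$.
\end{sweeplem}

\begin{proof}
Writing $f(p)=f\cdot u(p)$, let
$$\X=\{(f,p,q)\in S^3\times D: f(p)\geq0\geq f(q)\}.$$
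Let $\X_A=\{(f,p)\in S^3\times A:f(p)\geq0\}$, and define $\X_B$ with the opposite inequality. The projection $\X\to D$ is proper. Its fiber is $S^2$ when $u(p)$ and $u(q)$ are non-zero with the same direction, is $S^3$ when both are zero, and is contractible otherwise. So $H^j(D)\to H^j(\X)$ is bijective for $j\leq1$ and injective for $j=2$. The fibers of $\X_A\to A$ are hemispheres or $S^3$, so $H^j(\X_A)\cong H^j(A)$ for $j\leq2$. The same holds for $B$.

Next we project to $S^3$. Let $U$ be a small round neighborhood of $f$, on which no vertex with $f(v)\neq0$ changes sign. The part of $\X$ over $U$ deformation retracts to $\{f\}\times D(A_f,B_f)$ as follows. Let $(f',p,q)$ lie over $U$. If $p$ is inside an edge with an end where $f<0$, slide $p$ to the other end. If $q$ is inside an edge with an end where $f>0$, slide $q$ to the other end. These motions strictly increase $f'(p)$ and strictly decrease $f'(q)$, so $p$ and $q$ do not collide. Now $p\in A_f$ and $q\in B_f$, and we can move $f'$ straight to $f$. The same retraction works for $\X_A$ and $\X_B$.

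Consider the Leray spectral sequences of the three projections to $S^3$. In each case the zeroth direct image sheaf is $\Q$. Let $\mathcal R_A$ and $\mathcal R_B$ be the first direct images for $\X_A$ and $\X_B$. Since the pairs $(A_f,B_f)$ are good, the first direct image for $\X$ is $\mathcal R_A\oplus\mathcal R_B$. Thus $\X$ is connected, and since $H^1(S^3)=H^2(S^3)=0$,
$$H^1(\X)=H^0(\mathcal R_A)\oplus H^0(\mathcal R_B)=H^1(\X_A)\oplus H^1(\X_B).$$
This proves the first assertion. Also, the space $\mathcal V$ of classes in $H^2(\X)$ which vanish over every point of $S^3$ is the kernel of
$$d_2:H^1(\mathcal R_A)\oplus H^1(\mathcal R_B)\to H^3(S^3)=\Q.$$
This map is injective on each summand, because $H^2(\X_A)=H^2(\X_B)=0$. Hence $\dim\mathcal V\leq1$. If $u$ has a zero on $A$, then $\X_A\to S^3$ has a section, so $d_2$ vanishes on $H^1(\mathcal R_A)$, and therefore $\mathcal V=0$. The same is true of $B$. As $\alpha$ pulls back to a non-zero element of $\mathcal V$, the map $u$ has no zeros.

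We now exhibit a generator $\kappa$ of $\mathcal V$. To $(f,p,q)$ assign the broken geodesic from $\hat u(p)$ to $f$ to $-\hat u(q)$. A 2-dimensional cycle in $\X$ then sweeps out a 3-chain in $S^3$ whose boundary lies in a 1-complex. Let $\kappa$ be the degree of this chain. If $f$ is constant on the cycle, the chain has 2-dimensional image. So $\kappa\in\mathcal V$.

Suppose that $\hat u(p)=\hat u(q)$ for some $(p,q)\in D$. Then $\kappa=\pm1$ on the 2-sphere over $(p,q)$, whereas the pullback of $\alpha$ vanishes there. This is impossible, since $\dim\mathcal V\leq1$. So we may straighten each broken geodesic to the shortest arc from $\hat u(p)$ to $-\hat u(q)$. For disjoint curves $z$ and $z'$, the degree of the join of $z$ with $-z'$ is $\lk(z,z')$, up to a universal sign. When $A=B$, a small displacement of the second factor now shows that $\kappa$ is the pullback of $\pm W_{\hat u}$. Finally, $\kappa\neq0$. Indeed, $\mathcal V\neq0$ implies that $\kappa$ spans $\mathcal V$, as we see by repeating the computation with $A\times B$ in place of $D$. The sheaves $\mathcal R_A$ and $\mathcal R_B$ are the same, so restriction identifies the two spaces $\mathcal V$; and on the larger space $\kappa=\pm1$ on the 2-sphere over a point $(p,p)$.
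\end{proof}

\begin{lemma}\label{basic}
Let $A$ and $B$ be as above. Suppose that $B-A$ is non-empty, connected, and adjacent to every vertex of $A\cap B$. Suppose that $A$ remains non-empty and connected when we delete any vertex of $A\cap B$, or any two adjacent vertices of $A\cap B$. Then $(A,B)$ is good.
\end{lemma}

\begin{proof}
For a vertex or edge $c$ of $B$, let $A_c$ be obtained from $A$ by deleting the vertices of $c$. Then $D(A,B)$ deformation retracts to the union of the products $A_c\times c$. This is a graph of connected spaces over $B$. So it is connected, and its first homology is an extension of $H_1(B)$ by the cokernel of $\bigoplus_eH_1(A_e)\to\bigoplus_vH_1(A_v)$.

Choose a spanning tree of $B-A$, and extend it to $B$ by one edge at each vertex of $A\cap B$. The edges of this tree identify every $H_1(A_v)$ with a subspace of a single copy of $H_1(A)$. Hence the cokernel is $H_1(A)$.

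For an edge $e$ outside the tree, let $t_e$ be its fundamental cycle. Every vertex of $t_e$ in $A$ is an end of $e$. A 2-cycle has the form $\sum z_e\otimes t_e$, where $z_e$ avoids the ends of $e$. So $z_e$ is disjoint from $t_e$.
\end{proof}

\begin{lemma}\label{good}
For every $f$, the pair $(G_f^+,G_f^-)$ is good.
\end{lemma}

\begin{proof}
Call a vertex of $Z_f$ {\it active} if it has neighbors in $P_f$ and $N_f$. If every vertex of $Z_f$ is active, then Lemma \ref{basic} applies, after interchanging the two sides if necessary. This includes the exceptional case. So we assume that $P_f$ and $N_f$ are connected and that some vertex of $Z_f$ is inactive. The active vertices then separate $G$, so there are at least four of them.

We define an auxiliary map $u'$ to $\R^4$ by the method of Linial, Lov\'asz, and Wigderson \cite{LLW}. Put $u'=0$ on $P_f\cup N_f$. Place the active vertices in general position in an affine hyperplane which misses 0, and place each inactive vertex at a weighted average of its neighbors. For generic positive weights, any four vertices of $Z_f$ have linearly independent images. To see this, join them to four distinct active vertices by disjoint paths in $Z_f$, using Menger's Theorem. Their determinant is a rational function of the weights, and it is non-zero when each inactive vertex on these paths gives all of its weight to its successor.

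Apply the Sweeping Lemma to $A=G_f^+$, $B=G_f^-$, and $u'$. For $g\in S^3$, the graph $A_g\cap B_g$ has at most three vertices. By the maximum principle, each component of the part of $Z_f$ where $g\cdot u'>0$ contains an active vertex. Hence $A_g-B_g$ is connected, and so is $B_g-A_g$. A vertex of $A_g\cap B_g$ is adjacent to both of these graphs. This is clear if it is active. Otherwise it is an average of at least four neighbors, which cannot all lie in $A_g\cap B_g$. Thus $(A_g,B_g)$ is good by Lemma \ref{basic}. Since $u'$ has zeros, the Sweeping Lemma shows that the spaces $H_2(D(A_g,B_g))$ span $H_2(D(A,B))$, and that $(A,B)$ is good.
\end{proof}

\begin{thm}\label{injective}
The map $u$ has no zeros, and the null space map is an embedding $\Gamma$ of $G$. There is a flat embedding $\Phi$ of $G$ such that $W_\Phi$ is a positive multiple of $W_\Gamma$.
\end{thm}

\begin{proof}
Let $\Phi$ be a flat embedding. The class $W_\Phi\in H^2(D(G,G))$ is non-zero since $G$ is not planar. It vanishes on products of disjoint cycles, and so on every $D(G_f^+,G_f^-)$ by Lemma \ref{good}. Apply the Sweeping Lemma with $A=B=G$, and reflect $\Phi$ if necessary.
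\end{proof}

In particular, any two disjoint cycles of $\Gamma$ have linking number zero. We fix $\Phi$ as in Theorem \ref{injective}. It remains to show that $\Gamma$ is isotopic to $\Phi$.

\section{Sphere Lemmas}

In this section we show that $\Phi$ can be cut by spheres in exactly the ways that $\Gamma$ is cut by great spheres. We write $S_f$ for the great sphere orthogonal to $f$.

\begin{lemma}\label{suspension}
Let $Y$ be a graph in the equator of $S^3$, some of whose vertices are marked. Form $\Lambda$ by joining each marked vertex to each pole by one or more parallel arcs along its meridian, and adding small trivial loops at the poles. If any two disjoint cycles of $\Lambda$ have linking number zero, then $\Lambda$ is flat. If only one pole is used, then $\Lambda$ is always flat.
\end{lemma}

\begin{proof}
Deleting or contracting an edge of $Y$ preserves the hypotheses. So by part (2) of the Flat Embedding Theorem and induction, we may assume that every edge of $Y$ is a loop. A loop which bounds a disk with interior disjoint from $\Lambda$ can be deleted without affecting flatness. If only one pole is used, then every loop bounds such a disk.

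If both poles are used, then no loop has marked vertices on both of its open sides in the equator, since it would link the cycle through these vertices and the poles. So we can delete the loops of $Y$ one at a time, starting with innermost ones. In either case what remains lies on a sphere up to isotopy, and hence is flat.
\end{proof}

\begin{spherelem}
For every great sphere $S$, the identification of $\Gamma$ with $\Phi$ extends to an orientation preserving embedding $h_S$ of a neighborhood of $\Gamma\cup S$ into $S^3$.
\end{spherelem}

\begin{proof}
Let $S=S_f$. Form a minor $J$ of $G$ by contracting a spanning tree in each component of $P_f$ and of $N_f$. Let $\Gamma_J$ and $\Phi_J$ be the resulting embeddings. The trees in $\Gamma$ miss $S$, so we can take $\Gamma_J$ to agree with $\Gamma$ near $S$. We claim that there is a flat embedding $\Lambda$ of $J$ which agrees with $\Gamma$ near $S$ and has the same Wu invariant as $\Gamma_J$.

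First suppose that $P_f$ and $N_f$ are connected. All of the edges of $\Gamma_J$ which enter a given open hemisphere bounded by $S$ have a common vertex. So we may homotope them in that hemisphere, away from $S$, without changing the Wu invariant. In this way we obtain a graph $\Lambda$ which has the form described in Lemma \ref{suspension}, up to an isotopy fixing $S$. Here $Y=\Gamma\cap S$, and a point where an edge crosses $S$ is regarded as a marked vertex. By Theorem \ref{injective}, disjoint cycles of $\Lambda$ have linking number zero. Hence $\Lambda$ is flat.

Now suppose that $f$ is exceptional. By part (3) of Lemma \ref{signs}, $Z_f$ lies on a great circle, and the three components of $G-Z_f$ lie in three distinct 2-dimensional hemispheres bounded by this circle. We contract each tree within its own hemisphere. Two of the hemispheres form a sphere, and the third contains a single vertex in its interior. So $\Lambda=\Gamma_J$ is flat by the one-pole case of Lemma \ref{suspension}. This proves the claim.

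By the Sign Property, an orientation preserving homeomorphism of $S^3$ takes $\Lambda$ to $\Phi_J$. Restrict it to a thin collar of $S$. The image misses the contracted vertices, so we can regard it as a collar of a sphere which meets $\Phi$ just as the collar of $S$ meets $\Gamma$. Now extend the map over small balls around the remaining vertices, and then over tubes around the remaining parts of the edges.
\end{proof}

Observe that $h_S$ also satisfies the conclusion of the Sphere Lemma for every great sphere close enough to $S$.

Let $\nu(\Gamma)$ and $\nu(\Phi)$ be thin regular neighborhoods, each made of a ball for every vertex and a tube for every edge. Neighborhoods of different thickness are identified in the obvious way. We may assume that $h_S$ takes $\nu(\Gamma)$ to $\nu(\Phi)$, matching balls and tubes. The {\it link} of a vertex is the boundary of its ball, punctured where the edges cross it. A great sphere through a vertex of $\Gamma$ meets its link in a great circle.

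\begin{lemma}\label{unique}
Let $S$ be a great sphere through a vertex $v$ which contains no other vertex, except possibly one antipodal to $v$. Then the curve in which $h_S(S)$ meets the link of $v$ in $\Phi$ is independent, up to isotopy, of the choice of $h_S$.
\end{lemma}

\begin{proof}
Let $S=S_f$ and $\Sigma=h_S(S)$, and let $c$ be the curve. By Lemma \ref{signs}, $P_f$ and $N_f$ are connected. Call a puncture positive or negative according as its edge leads to $P_f$ or $N_f$. For each pair of positive punctures, choose a cycle in $P_f\cup v$ through the two edges, and a disk bounded by this cycle whose interior misses $\Phi$. The disk meets the link in an arc joining the two punctures. These arcs are chosen without reference to $h_S$.

We claim that each arc can be isotoped off $c$. Put it in minimal position with $c$, and suppose that they still meet. In the exterior of $\Phi$, the corresponding disk then meets $\Sigma$ in some arcs. These cut off at least two outermost subdisks. One of them is bounded by an arc in $\Sigma$ together with an arc $\beta$ in the link which has only its ends on $c$. By minimality, $\beta$ separates two of the punctures on its side of $c$. Let $C$ be a cycle in $P_f\cup v$ or $N_f\cup v$ through the edges at these two punctures. Closing up $\beta$ along $c$ gives a loop which links $C$ once. But the subdisk shows that this loop is homologous in $S^3-\Phi$ to a loop in $\Sigma$, and $C$ can be pushed off $\Sigma$ at $v$. This contradiction proves the claim.

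If there is only one positive puncture, the lemma is clear. Otherwise we use hyperbolic geodesics to make all of the arcs disjoint from $c$ at once. Their union is connected and contains the positive punctures. So one of its complementary disks contains $c$ and all of the negative punctures, and $c$ is parallel to the boundary of this disk.
\end{proof}

\section{Identification of the neighborhoods}

Our next goal is to replace the maps $h_S$ by a single homeomorphism from $\nu(\Gamma)$ to $\nu(\Phi)$. We begin with two lemmas about finite sets of points on the round 2-sphere. For the standard facts about mapping class groups used here, see \cite{FM}.

A {\it base} is a finite subset of $S^2$ which positively spans a plane, or a set of four points which positively spans $\R^3$. Let $X\subseteq S^2$ be a finite set contain a base. Let $\Mod(X)$ be the group of isotopy classes of orientation preserving homeomorphisms of $S^2$ which fix each point of $X$. This group is torsion free. We write $\simeq$ for isotopy of curves in $S^2-X$.

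\begin{lemma}\label{filling}
Let $\ell$ be a great circle. Suppose that $g\in\Mod(X)$ satisfies $g(m)\simeq m$ for every great circle $m$ near $\ell$ which misses $X$. Then $g$ has a representative which is the identity near $\ell$.
\end{lemma}

\begin{proof}
Let $Y$ be the union of a thin annulus around $\ell$ with those of its complementary disks which miss $X$. If $\ell$ contains at most one point of $X$, then $Y$ is an annulus with at most one puncture, each of whose boundary curves is isotopic to some $m$. The lemma follows in this case.

Otherwise we claim that the circles $m$ fill $Y-X$. Regard each boundary component of $Y$ as a further puncture. An essential non-peripheral curve in $Y-X$ partitions the punctures into sets $T$ and $T'$, each with at least two elements. It suffices to find a circle $m$ which splits both sets. We can choose $m$ to cut $\ell$ along any generic diameter, with either half of $\ell$ on the side of a given boundary component. If there are two boundary components, then $m$ always separates them.

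If each of $T$ and $T'$ contains a boundary component, we choose a point of $\ell$ in each set, and separate each point from the boundary component in its own set. If only $T'$ contains a boundary component, we choose a diameter which splits $T$, and then choose the sides so that $T'$ is also split. Finally, suppose that $Y=S^2$, so that $X$ positively spans the plane of $\ell$. If no diameter splits both sets, then they span arcs $I$ and $I'$ shorter than $\pi$, and the interior of $I$ misses the interiors of $\pm I'$. But then $X$ lies in a closed semicircle, which is impossible.

Thus $g$ preserves $Y$. As $g$ fixes each curve of a filling collection, its restriction to $Y$ is periodic modulo boundary twists. So it is a product of boundary twists, and these can be performed away from $\ell$.
\end{proof}

A {\it coherent family} on $X$ assigns an element $g_\ell\in\Mod(X)$ to each great circle $\ell$, so that $g_\ell(m)\simeq g_m(m)$ whenever $m$ misses $X$ and is close enough to $\ell$. It suffices to check this condition for $m$ in a fixed dense set of great circles, as we see by comparing with a third circle very close to $m$. For the same reason, a coherent family restricts to a coherent family on any subset of $X$. We call the family {\it standard} if there is a single $g\in\Mod(X)$ with $g(m)\simeq g_m(m)$ for every $m$ which misses $X$.

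\begin{lemma}\label{extend}
If a coherent family on $X$ is standard on some base in $X$, then it is standard.
\end{lemma}

\begin{proof}
By induction, we may assume that the family is standard on a set $X'=X-\{w\}$ which contains a base. After composing with a fixed class, $g_m(m)$ is isotopic to $m$ in $S^2-X'$ for every $m$. By Lemma \ref{filling}, the image of $g_\ell$ in $\Mod(X')$ is represented by a homeomorphism which is the identity near $\ell$. We can choose it to fix $w$, and compose $g_\ell$ on the right with its inverse. Thus, by the Birman exact sequence, we may assume that every $g_\ell$ lies in the point pushing subgroup $F=\pi_1(S^2-X',w)$.

Let $\Delta$ be the disk whose points are the closed hemispheres containing $w$. Divide $\Delta$ into cells according to which points of $X$ are inside the hemisphere, on its boundary, or outside it. For each cell $\tau$, let $g_\tau=g_\ell$, where $\ell$ bounds some hemisphere in $\tau$. For a 2-cell $\sigma$, let $X_\sigma$ be the set of points of $X'$ inside its hemispheres. Let $F_\sigma\leq F$ be the fundamental group of such a hemisphere with $X_\sigma$ removed. The curves obtained from the boundary circle by pushing $w$ correspond to the lifts of this punctured hemisphere to the universal cover of $S^2-X'$ (compare \cite{KLS}). So $F_\sigma$ is the stabilizer of the circle in $F$. Coherence therefore says that $g_\tau\in g_\sigma F_\sigma$ for every face $\tau$ of $\sigma$. We must find an element common to all of the cosets $g_\sigma F_\sigma$.

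For $a\in X'-\{-w\}$, let $x_a$ be the loop around $a$ which follows the geodesic from $w$, passing to the left of any intervening point of $X'$. Let $\widetilde F$ be the free group on these loops. Since hemispheres are convex, $F_\sigma$ is freely generated by the $x_a$ with $a\in X_\sigma$, and we regard it as a subgroup of $\widetilde F$ as well. The map $\widetilde F\to F$ is injective on the subgroup given by any proper subset of $X'$.

We claim that the $g_\tau$ lift to $\widetilde F$ so that we still have $g_\tau\in g_\sigma F_\sigma$. Join each 2-cell $\sigma$ to each of its proper faces $\tau$, and label this edge by the lift of $g_\sigma^{-1}g_\tau$ to $F_\sigma\leq\widetilde F$. Since $\Delta$ is a disk, the loops in this graph are generated by the quadrilaterals formed from two adjacent 2-cells, their common edge, and an end of that edge. Some point of $X'$ is outside the hemispheres of both 2-cells. So the product of the labels around the quadrilateral, which is trivial in $F$, is trivial in $\widetilde F$. This proves the claim.

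Now let $\mathcal T$ be the subtree of the Cayley tree of $\widetilde F$ spanned by the $g_\tau$, and consider an edge of $\mathcal T$ labeled $x_a$. If $a\notin X_\sigma$, then the coset $g_\sigma F_\sigma$ lies on one side of this edge. The 2-cells with $a\notin X_\sigma$ fill a lune, and the cosets of adjacent 2-cells intersect. So all of these cosets lie on the same side, which we call the {\it preferred side}.

Any two preferred sides intersect in $\mathcal T$. Indeed, given labels $x_a$ and $x_b$, choose a hemisphere which has $w$ and $a$ on its boundary and does not have $b$ in its interior. Its cell $\tau$ is a face of a 2-cell which excludes $a$, and of a 2-cell which excludes $b$. So $g_\tau$ lies on both preferred sides. By the Helly property of trees, some vertex $g$ lies on every preferred side. Then the path from $g_\sigma$ to $g$ uses only labels from $X_\sigma$, and hence $g\in g_\sigma F_\sigma$ for every $\sigma$.
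\end{proof}

Let $v$ be a vertex of $\Gamma$, and let $X_v$ be the set of punctures in its link. There are at least four of them, and by Lemma \ref{signs} they positively span their linear span. So every puncture belongs to a minimal positively dependent subset. If such a subset has three or four elements, then it is a base. Otherwise $X_v=-X_v$, and two antipodal pairs form a base.

Identify the links of $v$ in $\Gamma$ and $\Phi$ by any orientation preserving homeomorphism which matches the punctures. By Lemma \ref{unique} and the observation after the Sphere Lemma, the maps $h_S$ with $v\in S$ define a coherent family on $X_v$.

\begin{lemma}\label{vertex}
This family is standard.
\end{lemma}

\begin{proof}
By Lemma \ref{extend}, it suffices to consider a base. Suppose that the base lies on a great circle $\ell$. Any great circle which misses the base can be rotated close to $\ell$ without crossing the base. So we may take $g=g_\ell$.

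Now suppose that the base consists of the directions of four spanning vectors with $a+b+c+d=0$. There are three non-peripheral classes of great circles, one for each partition of the base into pairs. We may take them to have slopes $0$, $\infty$, and $1$ on the four-punctured sphere. Any two of them occur near a common great circle through two of the punctures. So by coherence, after composing with a fixed class, the corresponding curves $g_m(m)$ have slopes $0$, $\infty$, and $\pm1$. We must rule out the slope $-1$. In that case the three circles are taken to the three curves by an orientation reversing homeomorphism which fixes the four punctures.

For each partition, choose a great sphere $S_f$ as in Lemma \ref{unique} which induces it. Choose cycles $z\subseteq P_f\cup v$ and $z'\subseteq N_f\cup v$ through the two pairs of edges. Because
$$(a-b)(c-d)+(a-c)(d-b)+(a-d)(b-c)=0$$
as polynomials, we can orient these cycles so that the sum $\zeta$ of the three tensors $z\otimes z'+z'\otimes z$ is a 2-cycle.

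We compute $W_\Gamma(\zeta)$ using a displacement which near $v$ is translation by a small generic vector $y$. Consider the term in which the first cycle uses $a$ and $b$. Its linking number is zero if $y$ moves the second cycle into its own side of $S_f$. It changes only when $y$ crosses the boundary of the cone spanned by $a$, $b$, $-c$, and $-d$, and it is $\pm1$ inside this cone. The six terms give the cones over the six faces of a parallelepiped. Hence $W_\Gamma(\zeta)=\pm1$.

The same computation applies to $\Phi$ and the spheres $h_{S_f}(S_f)$. If the third slope were $-1$, it would take place in the mirror image of the same local picture, and we would have $W_\Phi(\zeta)=-W_\Gamma(\zeta)$. This contradicts Theorem \ref{injective}.
\end{proof}

For each $f$, let $R_f$ be the part of the surface $\partial\nu(\Gamma)$ on the positive side of $S_f$, where the neighborhood is taken sufficiently thin for this $f$.

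\begin{prop}\label{neighborhood}
The identification of $\Gamma$ with $\Phi$ extends to an orientation preserving homeomorphism $h:\nu(\Gamma)\to\nu(\Phi)$ such that, for every $f$, the surfaces $h(R_f)$ and $h_{S_f}(R_f)$ are isotopic in $\partial\nu(\Phi)$.
\end{prop}

\begin{proof}
Define $h$ on the balls using Lemma \ref{vertex}, and extend it over the tubes in any way. Let $S$ be a great sphere. By Lemma \ref{filling}, we can isotope $h_S^{-1}h$ so that it is the identity near $S$ in the ball of each vertex on $S$. On the tube of an edge $e\subseteq S$, it then consists of some number $t_e(S)$ of full twists. If these numbers are all zero, then $h_S^{-1}h$ preserves the two sides of $S$ up to isotopy. So it suffices to show that $t_e(S)$ is independent of $S$, since we can then correct $h$ on each tube.

The great spheres containing $e$ form a circle. Let $S'=S_f$ be a generic one close to $S$. At most two edges at each end of $e$ lie in $S'$, so each end has neighbors in $P_f$ and $N_f$. By Lemma \ref{signs}, there are cycles $z$ and $z'$ through $e$ whose other vertices lie in $P_f$ and $N_f$ respectively. Let $z^+$ be a copy of $z$ pushed into $R_f$. The sphere $h_S(S')$ shows that $h_S(z^+)$ has linking number zero with $z'$ in $\Phi$. Since $z$ and $z'$ meet only in $e$, it follows that
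$$\lk(h(z^+),z')=t_e(S)$$
with suitable orientations. The same formula holds with $S'$ in place of $S$, so $t_e(S)=t_e(S')$. Thus $t_e$ is locally constant, and hence constant.
\end{proof}

\section{Flatness of the embedding}

We shall show that the homeomorphism $h$ extends to $S^3$. We first need to know that the great spheres separate sufficiently many cycles.

\begin{lemma}\label{span}
With rational coefficients, the following hold.
\begin{enumerate}
\item The subspaces $H_1(G_f^+)\otimes H_1(G_f^-)$ span $H_1(G)\otimes H_1(G)$.
\item The cycles of $\Gamma$ which lie in open hemispheres span $H_1(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply the Sweeping Lemma to two disjoint copies $A$ and $B$ of $G$, with the map $u$ on each. Here $D(A,B)=G\times G$, and it contains pairs with the same image. So no non-zero class vanishes on every $G_f^+\times G_f^-$.

For (2), let $\omega$ be a 1-cochain which vanishes on these cycles. Choose a point $o$ inside an edge of $\Gamma$ so that $-o$ is not a vertex. By Lemma \ref{signs} and Theorem \ref{injective}, the exceptional vectors $f$ lie on finitely many great circles. So for each vertex $v$, the non-exceptional $f$ which are positive at $o$ and $v$ form a non-empty connected set. For each such $f$, integrate $\omega$ along a path from $o$ to $v$ on which $f>0$. The result is independent of the path and locally constant in $f$, so it depends only on $v$.

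Every edge which misses $-o$ lies in an open hemisphere together with $o$. Hence $\omega$ is a coboundary away from the edge containing $-o$, if there is such an edge. We can repeat the argument with a point whose antipode is not on that edge. Since $G$ is 3-edge-connected, $H_1(G)$ is spanned by the cycles which avoid one or the other of two given edges. So $\omega$ vanishes on $H_1(G)$.
\end{proof}

Let $E_\Gamma$ and $E_\Phi$ be the exteriors of the two graphs, with fundamental groups $F'$ and $F$ respectively. Identify their boundaries by $h$, and let $\Pi$ be the fundamental group of this surface. We have homomorphisms $\rho':\Pi\to F'$ and $\rho:\Pi\to F$. Since $\Phi$ is flat, $F$ is free and $E_\Phi$ is a handlebody. So $\rho$ is onto. Let $K=\ker\rho$.

We write $Q=Q_1\geq Q_2\geq\cdots$ for the lower central series of a group $Q$. By Alexander duality, $H_2(E_\Gamma)=0$ and $H_1(E_\Gamma)=H^1(G;\Z)$. Hence, by Stallings' theorem \cite{St}, $\bigoplus F'_k/F'_{k+1}$ is the free Lie ring on $H^1(G;\Z)$. In particular,
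$$F'_k/F'_{k+1}\subseteq H^1(G;\Z)^{\otimes k}.$$
The next proof compares the two embeddings one term at a time, in the manner of Milnor's link invariants \cite{Mi}.

\begin{prop}\label{nilpotent}
For every $k$, we have $\rho'(K)\subseteq F'_k$.
\end{prop}

\begin{proof}
Fix $f$ for the moment. Let $U'$ be the complement of $\Gamma$ in the open hemisphere on the positive side of $S_f$. Let $U$ be the complement of $\Phi$ in the open ball on the positive side of $h_{S_f}(S_f)$. Denote their fundamental groups by $Q'$ and $Q$. By Proposition \ref{neighborhood}, the restrictions of $\rho'$ and $\rho$ to $\pi_1(R_f)$ factor, up to conjugation, through $Q'$ and $Q$. We make two observations.

First, Alexander duality identifies both $H_1(U)$ and $H_1(U')$ with $H^1(G,G_f^-;\Z)$. Since $G_f^-$ is connected, this is the subgroup of $H^1(G;\Z)$ which annihilates $H_1(G_f^-)$. The free Lie ring on this subgroup maps onto $\bigoplus Q'_k/Q'_{k+1}$, and injects into the free Lie ring on $H^1(G;\Z)$. Hence each map $Q'_k/Q'_{k+1}\to F'_k/F'_{k+1}$ is injective, with image in $H^1(G,G_f^-;\Z)^{\otimes k}$.

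Second, $R_f$ is connected, and every cycle of $G_f^+$ can be pushed into it. It contains a meridian of every edge outside $G_f^-$, so $H_1(R_f)\to H_1(U)$ is onto.

Now assume inductively that $\rho'(K)\subseteq F'_k$. Since $F$ is free, the five-term exact sequence identifies $K/[\Pi,K]$ with the kernel of $H_1(\Pi)\to H_1(E_\Phi)$. This kernel maps isomorphically to $H_1(\nu(\Phi))=H_1(G;\Z)$. So $\rho'$ induces a homomorphism
$$\theta:H_1(G;\Z)\to F'_k/F'_{k+1}\subseteq H^1(G;\Z)^{\otimes k}.$$
We must show that $\theta=0$.

Let $z\in H_1(G_f^+;\Z)$. By the second observation, there is an element $x\in\pi_1(R_f)$ which projects to $z$ and is trivial in $H_1(U)$. Also, $\pi_1(R_f)$ maps onto the nilpotent group $Q/Q_{k+1}$. So after multiplying $x$ by commutators, we may assume that its image in $Q$ lies in $Q_{k+1}$. As $\rho$ is onto, we can then write $x=yc$ in $\Pi$, with $y\in K$ and $c\in\Pi_{k+1}$. The element $y$ represents $z$. Thus $\rho'(x)$ lies in $F'_k$ and represents $\theta(z)$. By the first observation, the image of $x$ in $Q'$ lies in $Q'_k$, and
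$$\theta(z)\in H^1(G,G_f^-;\Z)^{\otimes k}.$$

Evaluating the first tensor factor of $\theta(z)$ on a cycle $z'$ gives a bilinear function of $(z,z')$. We have just shown that it vanishes on $H_1(G_f^+)\otimes H_1(G_f^-)$ for every $f$. By part (1) of Lemma \ref{span} it is zero, and hence $\theta=0$.
\end{proof}

The lower central series cannot detect a local knot, so we need one more geometric fact about $\Gamma$.

\begin{prop}\label{handlebody}
The exterior $E_\Gamma$ is a handlebody.
\end{prop}

\begin{proof}
Let $C$ be a cycle of $\Gamma$ in an open hemisphere. We may assume that $C\subseteq P_f$, where $S_f$ contains no vertex. Let $U'$ and $Q'$ be as above.

We claim that $Q'$ is free. Central projection identifies the hemisphere with $\R^3$, and the part of $\Gamma$ inside it with a union of segments and rays. Choose a generic linear height function. By Lemma \ref{signs}, every vertex has an edge going up and an edge going down. Now sweep a horizontal plane upward. The part of $U'$ below the plane initially has free fundamental group. Passing a vertex with $r$ upward edges adds their $r$ meridians as generators, and one relation, which expresses the product of these meridians in terms of earlier generators. So the group stays free.

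In $\Phi$, the cycle $C$ bounds a disk whose interior misses the graph. This disk meets $\partial E_\Phi$ in a loop $x\in K$ which runs only over the balls and tubes of $C$. So $x$ lies in $R_f$. By Proposition \ref{nilpotent} and the first observation in its proof, the image of $x$ in $Q'$ lies in every $Q'_k$. Since free groups are residually nilpotent, $\rho'(x)=1$.

Let $n$ be the genus of $\partial E_\Gamma$. By part (2) of Lemma \ref{span}, the homology classes of the elements of $\ker\rho'$ span a subgroup of $H_1(\Pi)$ of rank $n$. Compress $\partial E_\Gamma$ as far as possible in $E_\Gamma$, filling in any spheres with balls. We obtain a compression body $Y$ whose inner boundary is incompressible, with components of positive genera $n_1,\dots,n_s$. Then $\pi_1(Y)$ injects into $F'$, so every element of $\ker\rho'$ is null-homologous in $Y$. But the kernel of $H_1(\Pi)\to H_1(Y)$ has rank $n-\sum n_i$. Hence $s=0$, and $E_\Gamma=Y$ is a handlebody.
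\end{proof}

\begin{thm}\label{isotopic}
The embeddings $\Gamma$ and $\Phi$ are isotopic.
\end{thm}

\begin{proof}
By Proposition \ref{handlebody}, $F'$ is free, and hence residually nilpotent. So $\rho'(K)=1$ by Proposition \ref{nilpotent}. By Dehn's Lemma, the boundaries of a complete system of meridian disks of $E_\Phi$ bound disjoint disks in $E_\Gamma$. In each exterior, the complement of the disks is a ball. So $h$ extends over the disks and then over the ball, giving an orientation preserving homeomorphism of $S^3$ which takes $\Gamma$ to $\Phi$.
\end{proof}

Theorems \ref{injective} and \ref{isotopic} together give our main result.

\begin{nullthm}
Let $G$ be a 4-connected linklessly embeddable graph, and let $M$ be a $G$-matrix of corank 4. Then $u$ has no zeros, and the null space map is a flat embedding of $G$ in $S^3$.
\end{nullthm}

\section{Embeddings with rigid symmetries}

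We now return to topological symmetry groups.

\begin{symthm}
Let $\Phi$ be a flat embedding of a 4-connected non-planar graph $G$. Then $\Phi$ is isotopic to an embedding $\Gamma$ whose edges are shortest geodesics. If $H\leq\Aut(G)$ preserves some $G$-matrix $M$ of corank 4, then $\Gamma$ can be chosen so that $H$ is induced by an isomorphic subgroup of $\mathrm{O}(4)$. In this case, $H\cap\TSG_+(\Phi)$ consists of the elements of $H$ which have determinant 1 on $\ker M$.
\end{symthm}

\begin{proof}
A $G$-matrix $M$ of corank 4 exists by \cite{CdV} and \cite{LS1}. Define $u$ using a basis of $\ker M$ which is orthonormal in $\R^V$, and let $\Gamma$ be the null space embedding. By part (4) of the Flat Embedding Theorem, $\Gamma$ is isotopic to $\Phi$ after we change the sign of one basis vector if necessary.

If $H$ preserves $M$, then it acts orthogonally on $\ker M$, and $u$ is equivariant. The resulting isometries preserve $\Gamma$ and induce $H$ on it. They form a group isomorphic to $H$, since $u$ is injective on $V$. Finally, $W_\Gamma\neq0$, so no orientation reversing homeomorphism of $(S^3,\Gamma)$ induces the identity on $G$. Hence an automorphism induced by an isometry of determinant $-1$ does not belong to $\TSG_+(\Gamma)$.
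\end{proof}

For $K_5$ and the matrix with every entry $-1$, we recover the regular 4-simplex, with $\TSG_+\cong A_5$ as in \cite{FMN}.

For an infinite family, let $n=2j+1\geq5$, and let $G$ have vertex set $\Z_n$, with $i$ adjacent to $i\pm1$ and $i\pm2$. This graph is 4-connected. It is linklessly embeddable, because deleting a vertex leaves a planar graph. Put $a=2\cos(\pi/n)-2\cos(2\pi/n)$ and $q(t)=2at+2(2t^2-1)$. Let $M$ be the circulant matrix with entries $-a$ at distance one, $-1$ at distance two, and $c=q(\cos(2\pi/n))$ on the diagonal. Its eigenvalues are $c-q(\cos(2\pi k/n))$ for $k\in\Z_n$. The convex function $q$ takes the value $c$ at $\cos(2\pi/n)$ and at $-\cos(\pi/n)$. So the eigenvalue is negative for $k=0$, zero for $k=\pm1,\pm j$, and positive otherwise. It follows that if $\omega=e^{2\pi\sqrt{-1}/n}$, then the points $(\omega^i,\omega^{ji})/\sqrt2$ of $S^3\subseteq\mathbb C^2$, joined by shortest geodesics, form a flat embedding of $G$. The dihedral group of order $2n$ acts on it by orientation preserving isometries.

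We do not know whether every 4-connected non-planar linklessly embeddable graph has a $G$-matrix of corank 4 which is preserved by all of $\Aut(G)$. If it does, then its flat embedding has a single rigid position in which every symmetry is an isometry.

\end{document}
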